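\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\clm}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\medskip\noindent}
\newcommand{\dia}{\hfill$\diamond$\par\medskip}

\title{Finding Two Colourful Components: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$k$-Colourful Partition} problem asks whether a vertex-coloured graph can be divided into at most~$k$ connected parts, none of which repeats a colour.
Bulteau, Dabrowski, Fertin, Johnson, Paulusma and Vialette proved that the case $k=2$ is solvable in polynomial time for treewidth at most~$2$, and \NP-complete for planar bipartite graphs of maximum degree~$3$ and path-width~$3$.
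We give short proofs of both statements.
The algorithm removes vertices of degree at most~$2$ and records two implications for each of them.
The hardness proof takes place in a grid with three rows and represents a clause by a path on three vertices.
The algorithm also extends to every fixed~$k$, which confirms an expectation of those authors.
\end{abstract}

\section{Introduction}\label{s-intro}

In comparative genomics, similarities between genes are recorded in a graph~$G$, and the species of each gene is recorded by a vertex colouring~$c$, which need not be proper.
Grouping the genes into families of orthologues leads to partition problems on the \emph{coloured graph}~$(G,c)$; see Zheng et al.~\cite{ZSLS11}.
A partition of~$V(G)$ is \emph{colourful} if each of its classes induces a connected subgraph in which all colours are different.
Adamaszek and Popa~\cite{AP15} introduced the problem of minimizing the number of classes.
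We consider the version in which the bound~$k$ on this number is a constant.

\begin{center}
\fbox{\parbox{.94\textwidth}{\textsc{$k$-Colourful Partition}\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & A graph~$G$ with a vertex colouring~$c$.\\
\textit{Question:} & Is there a colourful partition of~$V(G)$ with at most~$k$ classes?
\end{tabular}}}
\end{center}

For $k=2$, a partition assigns a bit~$x_v$ to every vertex~$v$.
The colours only impose conditions $x_u\neq x_v$, so the difficulty lies in keeping the two classes connected.
The next example contains the idea of both of our proofs.

\begin{example}\label{e-intro}
Take the cycle $auwvba$ and fix $x_a=1$ and $x_b=0$.
The two classes are connected exactly when $x_u\geq x_w\geq x_v$, and this is a pair of implications.
Now add the edges~$av$ and~$bu$.
Then~$x_u$ and~$x_v$ may be chosen freely, and the condition becomes $x_w\in\{x_u,x_v\}$.
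This is a not-all-equal clause on $1-x_u$, $x_w$ and $1-x_v$.
\end{example}

\subsection{Known Results}\label{s-known}

When~$k$ belongs to the input, the problem is \NP-complete already for subdivided stars~\cite{DS18} and for trees of maximum degree~$3$~\cite{CD19}.
Bulteau et al.~\cite{BDFJPV19} classified it under a range of restrictions.
Our subject is their dichotomy for $k=2$, which consists of the following two theorems.

\begin{theorem}[\cite{BDFJPV19}]\label{t-hard}
\textsc{$2$-Colourful Partition} remains \NP-complete when the input graph is planar and bipartite and has maximum degree~$3$ and path-width~$3$.
\end{theorem}

\begin{theorem}[\cite{BDFJPV19}]\label{t-easy}
\textsc{$2$-Colourful Partition} can be solved in polynomial time when the input graph has treewidth at most~$2$.
\end{theorem}

We know of no proofs other than the original ones.
The proof of Theorem~\ref{t-hard} in~\cite{BDFJPV19} chains together variable and clause gadgets, each containing a switch at which the two classes may change places, and checks the gadgets case by case.
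The proof of Theorem~\ref{t-easy} first modifies a tree decomposition so that it has three additional properties, and then establishes five claims about its bags.
These lead to a \textsc{$2$-Satisfiability} formula with nine kinds of constraints, whose correctness takes a further induction.

\subsection{Our Aims and Results}\label{s-our}

Our aim is to prove Theorems~\ref{t-hard} and~\ref{t-easy} by shorter arguments that use no result of~\cite{BDFJPV19}.
We do this in Section~\ref{s-classical}.

First, we prove Theorem~\ref{t-hard}.
From~\cite{BDFJPV19} we keep the source problem, the two long paths coloured alike, and the use of pendant paths and repeated colours to copy truth values.
A common colour for the two literals of a variable is also used in~\cite{CD19}.
What changes is the clause gadget, which is now the path $uwv$ of Example~\ref{e-intro}.
No switches are needed, and the graph is a subgraph of a three-row grid, which accounts for planarity, bipartiteness and the bound on the path-width at once.

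Second, we prove Theorem~\ref{t-easy}.
The plan of guessing an edge between the two classes and then solving \textsc{$2$-Satisfiability} is due to~\cite{BDFJPV19}.
We replace the construction and analysis of the formula by one induction, whose invariant is that \emph{every edge carries an inequality between its ends}.
Such inequalities are related to the ``precut'' pairs of~\cite{BDFJPV19}.
They are also related to the classical fact, due to Duffin~\cite{Du65}, that the edges of a series-parallel network have natural directions; see also~\cite[Section~2.2]{CFW12}.
Reducing a graph of treewidth~$2$ at vertices of degree at most~$2$ is standard~\cite{WC83}.

Third, Bulteau et al.\ expected Theorem~\ref{t-easy} to hold for every fixed~$k$, and left this open.
In Section~\ref{s-param} we prove it by adding one case to the induction.
The proofs of Theorems~\ref{t-hard} and~\ref{t-easy} do not depend on that section.

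\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and~$N(w)$ denotes the set of neighbours of a vertex~$w$.
A \emph{labelling}~$x$ gives each vertex~$v$ an integer~$x_v$, and so divides the vertices into \emph{classes} of equal label.
It is \emph{connected} if every class induces a connected subgraph.
It is \emph{separating} if $x_u\neq x_v$ for all distinct $u,v$ with $c(u)=c(v)$.
Thus the colourful partitions are the partitions given by connected separating labellings.

A \emph{tree decomposition} of~$G$ assigns subsets of~$V(G)$, the \emph{bags}, to the nodes of a tree, so that each edge of~$G$ lies in a bag and the bags containing any given vertex form a non-empty subtree.
The \emph{treewidth} of~$G$ is the least~$t$ for which this is possible with bags of size at most~$t+1$.
The \emph{path-width} is defined in the same way, with the tree required to be a path.
Neither parameter increases when we delete vertices or edges or contract edges.

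We rely on two classical results.
\textsc{$2$-Satisfiability} is solvable in polynomial time~\cite{Kr67}.
\textsc{Not-All-Equal Positive $3$-Satisfiability} is \NP-complete~\cite{Sc78}.
In the latter problem we are given clauses, each consisting of three distinct Boolean variables, and we seek an assignment that is constant on no clause.

We also need two elementary lemmas, the first of which is well known.

\begin{lemma}\label{l-degree}
Let~$ab$ be an edge of a graph with at least three vertices and treewidth at most~$2$.
Then some vertex $w\notin\{a,b\}$ has degree at most~$2$.
\end{lemma}

\begin{proof}
Take a tree decomposition with bags of size at most~$3$ and with as few nodes as possible.
Root it at a bag containing~$a$ and~$b$.
If this is the only bag, then let~$w$ be its third vertex.
Otherwise, take a leaf other than the root.
By minimality, its bag contains a vertex~$w$ that is missing from the parent bag.
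Then~$w$ lies in no other bag, so $w\notin\{a,b\}$ and~$w$ has at most two neighbours.
\end{proof}

Suppose that $N(w)=\{u,v\}$, where we allow $u=v$.
Let~$G_w$ be the graph obtained from $G-w$ by making~$u$ and~$v$ adjacent if they are distinct.
Equivalently, $G_w$ is obtained by contracting~$w$ into either of its neighbours.

\begin{lemma}\label{l-contract}
Let $N(w)=\{u,v\}$, and let~$x$ be a labelling of~$G$ in which~$w$ is not alone in its class.
Then~$x$ is connected if and only if $x_w\in\{x_u,x_v\}$ and the restriction of~$x$ to~$G_w$ is connected.
\end{lemma}

\begin{proof}
If $x_w\notin\{x_u,x_v\}$, then the class of~$w$ is disconnected and both sides are false.
So assume, by symmetry, that $x_w=x_u$.
Passing to~$G_w$ contracts the edge~$wu$ inside one class and leaves the subgraphs induced by the other classes unchanged.
Contracting an edge does not affect whether a graph is connected.
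\end{proof}

\section{Classical Complexity}\label{s-classical}

We begin with the hardness result.

\begin{proof}[Proof of Theorem~\ref{t-hard}]
Membership in \NP\ is clear.
Take an instance of \textsc{Not-All-Equal Positive $3$-Satisfiability} with variables $y_1,\ldots,y_n$ and clauses $C_1,\ldots,C_m$, where $m\geq 1$.
We create the following disjoint coloured paths and call some of their ends \emph{anchors}.
\begin{itemize}
\item For each variable~$y_i$, create a path~$P_i$ whose vertices are coloured $\alpha_i,\beta_{i,1},\ldots,\beta_{i,m}$ in this order, and a path~$P_i'$ coloured $\alpha_i,\beta'_{i,1},\ldots,\beta'_{i,m}$.
The first vertex of each is an anchor.
\item For each clause $C_j=\{y_g,y_h,y_i\}$ with $g<h<i$, create a three-vertex path~$Q_j$ coloured $\beta_{g,j},\beta'_{h,j},\beta_{i,j}$.
Both of its ends are anchors.
\end{itemize}
Place these paths one after another so that they fill the middle row of a grid with three rows.
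Let~$G$ consist of these paths, the top row~$T$, the bottom row~$B$, and the two vertical edges at each anchor.
For each column, give its top and bottom vertices a common new colour.
Figure~\ref{f-grid} shows the result.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=.9,
  v/.style={circle,draw,fill=white,inner sep=1.4pt}]
\foreach \y in {-1,1} {
  \draw (-.5,\y)--(5.5,\y) (6.5,\y)--(9.5,\y);
  \draw[dotted] (5.5,\y)--(6.5,\y);
}
\draw (0,0)--(2,0) (3,0)--(5,0) (7,0)--(9,0);
\foreach \x in {0,3,7,9} {\draw (\x,-1)--(\x,1);}
\foreach \x in {0,1,2,3,4,5,7,8,9} {
  \foreach \y in {-1,0,1} {\node[v] at (\x,\y) {};}
}
\foreach \x in {0,3,7,9} {\node[v,fill=black] at (\x,0) {};}
\node[above right] at (0,0) {$\alpha_i$};
\node[above] at (1,0) {$\beta_{i,1}$};
\node[above] at (2,0) {$\beta_{i,2}$};
\node[above right] at (3,0) {$\alpha_i$};
\node[above] at (4,0) {$\beta'_{i,1}$};
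\node[above] at (5,0) {$\beta'_{i,2}$};
\node[above left] at (7,0) {$\beta_{g,j}$};
\node[above] at (8,0) {$\beta'_{h,j}$};
\node[above right] at (9,0) {$\beta_{i,j}$};
\node at (1,-.5) {$P_i$};
\node at (4,-.5) {$P_i'$};
\node at (8,-.5) {$Q_j$};
\node at (-.9,1) {$T$};
\node at (-.9,-1) {$B$};
\end{tikzpicture}
\caption{The paths for one variable and one clause, drawn for $m=2$. Anchors are black.}
\label{f-grid}
\end{figure}

The graph~$G$ can be built in polynomial time and has maximum degree~$3$.
As a subgraph of a grid, it is planar and bipartite.
List its vertices column by column, from top to bottom.
The sets of four consecutive vertices form a path decomposition, so the path-width is at most~$3$.
It is exactly~$3$, as $T\cup P_1$, $B$, one end of~$Q_1$ and the rest of~$Q_1$ contract to a~$K_4$.

\clm{1}{In a connected separating $\{0,1\}$-labelling, all of~$T$ has one label and all of~$B$ has the other.}
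The top and bottom vertices of each column have opposite labels.
Hence both classes meet every column, and so each class contains an edge between any two consecutive columns.
At most one of these two edges is in the middle row.
Therefore one of~$T$ and~$B$ keeps its label from the first column to the second, and then so does the other.\dia

\clm{2}{A $\{0,1\}$-labelling that is~$1$ on~$T$ and~$0$ on~$B$ is connected if and only if
\textup{(a)}~it is constant on each~$P_i$ and on each~$P_i'$, and
\textup{(b)}~the middle vertex of each~$Q_j$ has the label of an end of~$Q_j$.}
The labelling is connected exactly when every vertex of the middle row can reach $T\cup B$ within its class.
A path of the middle row can be left only at an anchor, and every anchor has a neighbour in both~$T$ and~$B$.
So the condition is that every vertex of the middle row is joined to an anchor by a subpath of constant label.
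This is what (a) and~(b) say.\dia

By Claim~1 and symmetry, we need only consider labellings that are~$1$ on~$T$ and~$0$ on~$B$.
Such a labelling is separating and satisfies~(a) if and only if, for some $y_1,\ldots,y_n\in\{0,1\}$, each~$P_i$ has label~$y_i$, each~$P_i'$ has label $1-y_i$, and the path of each clause $\{y_g,y_h,y_i\}$ has labels
\[
1-y_g,\qquad y_h,\qquad 1-y_i.
\]
Condition~(b) then says that $y_h\neq y_g$ or $y_h\neq y_i$, that is, that the assignment is not constant on the clause.
By Claim~2, a connected separating $\{0,1\}$-labelling exists if and only if the given instance is satisfiable.
\end{proof}

In the reduction, the two ends of a clause path can differ in either direction.
The next lemma shows that for treewidth~$2$ it suffices to fix the labels on one edge in order to fix a direction for every edge.

\begin{lemma}\label{l-main}
Let~$ab$ be an edge of a connected graph~$G$ of treewidth at most~$2$.
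In polynomial time we can find a set~$S$ of inequalities of the form $x_u\geq x_v$ such that
\begin{enumerate}
\item[\textup{(i)}] for every edge~$uv$ of~$G$, the set~$S$ contains $x_u\geq x_v$ or $x_v\geq x_u$; and
\item[\textup{(ii)}] a $\{0,1\}$-labelling with $x_a=1$ and $x_b=0$ is connected if and only if it satisfies~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$|V(G)|$.
If $V(G)=\{a,b\}$, take $S=\{x_a\geq x_b\}$.
Otherwise, as~$G$ is connected, Lemma~\ref{l-degree} gives a vertex $w\notin\{a,b\}$ with $N(w)=\{u,v\}$, where possibly $u=v$.
The graph~$G_w$ is connected, has treewidth at most~$2$ and contains the edge~$ab$.
Let~$S'$ be the set obtained for it by induction.
If $u\neq v$, then~$uv$ is an edge of~$G_w$, so by~(i) we may name~$u$ and~$v$ such that~$S'$ contains $x_u\geq x_v$.
Put
\[
S=S'\cup\{x_u\geq x_w,\ x_w\geq x_v\}.
\]
Every edge of~$G$ other than~$uw$ and~$wv$ is an edge of~$G_w$, so (i) holds.

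For~(ii), note that~$w$ shares its label with~$a$ or with~$b$.
By Lemma~\ref{l-contract} and induction, $x$ is connected if and only if it satisfies~$S'$ and $x_w\in\{x_u,x_v\}$.
But~$S'$ implies $x_u\geq x_v$, and for such bits $x_w\in\{x_u,x_v\}$ is equivalent to $x_u\geq x_w\geq x_v$.

Each step removes one vertex, which is found by inspecting degrees, and adds two inequalities.
So the construction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-easy}]
If~$G$ is disconnected, then the answer is yes exactly when~$G$ has two components and neither repeats a colour.
If~$G$ is connected and repeats no colour, then the answer is yes.
In the remaining case every solution has two classes, and some edge joins them.
For each edge~$ab$ we therefore take the set~$S$ of Lemma~\ref{l-main} and add the conditions $x_a=1$, $x_b=0$, and $x_u\neq x_v$ for all distinct $u,v$ of the same colour.
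This is an instance of \textsc{$2$-Satisfiability}, and its solutions are precisely the connected separating $\{0,1\}$-labellings with $x_a=1$ and $x_b=0$.
We answer yes if and only if one of these $|E(G)|$ instances is satisfiable.
\end{proof}

\section{Parameterized Complexity}\label{s-param}

We now take~$k$ as the parameter and show that the problem is in \textsf{XP} for treewidth at most~$2$.
The only new possibility is that the vertex~$w$ being removed forms a class on its own.

\begin{theorem}\label{t-k}
\textsc{$k$-Colourful Partition} can be solved in time $(4n+1)^k n^{O(1)}$ for $n$-vertex graphs of treewidth at most~$2$.
\end{theorem}

\begin{proof}
A \emph{system} for~$G$ consists of a list~$L(v)$ of one or two labels for each vertex~$v$, together with a set of inequalities.
For every edge~$uv$ we require that $|L(u)\cup L(v)|\leq 2$ and that $x_u\geq x_v$ or $x_v\geq x_u$ is among the inequalities.
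A \emph{solution} is a labelling from the lists that satisfies the inequalities.

We construct a family $\mathcal F(G,k)$ of systems with labels in $\{1,\ldots,k\}$ whose solutions, taken together, give exactly the partitions of~$V(G)$ into at most~$k$ connected classes.
If $n=0$, then the family consists of the empty system.
If $n>0$ and $k=0$, then the family is empty.
Otherwise we choose a vertex~$w$ of degree at most~$2$.
Such a vertex exists by Lemma~\ref{l-degree}, or trivially if~$G$ has no edge or $n\leq 2$.
We include systems for each of the two kinds of partition.

\medskip\noindent
\textbf{Case 1.} \emph{The vertex~$w$ is not alone in its class.}\\
This case arises only if~$w$ has a neighbour, so let $N(w)=\{u,v\}$.
For each system in $\mathcal F(G_w,k)$, name~$u$ and~$v$ such that $u=v$ or the system contains $x_u\geq x_v$.
Add the list $L(w)=L(u)\cup L(v)$ and the inequalities $x_u\geq x_w\geq x_v$.
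As $|L(w)|\leq 2$, this yields a system for~$G$, and the added conditions amount to $x_w\in\{x_u,x_v\}$.
By Lemma~\ref{l-contract}, we obtain exactly the partitions of this kind.

\medskip\noindent
\textbf{Case 2.} \emph{The set~$\{w\}$ is a class.}\\
Take each system in $\mathcal F(G-w,k-1)$, and shrink the lists of the neighbours of~$w$ to single labels in each of the at most four possible ways.
Add the list $L(w)=\{k\}$ and, for each $u\in N(w)$, the inequality $x_w\geq x_u$, which holds automatically.
These are systems for~$G$, and they give exactly the partitions of this kind.

\medskip
By induction, the number of systems is at most $(4n-3)^k+4(4n-3)^{k-1}\leq(4n+1)^k$.
Each has at most~$2n$ inequalities and the recursion has depth at most~$n$, so the family is built in time $(4n+1)^k n^{O(1)}$.

Finally, add to each system the conditions $x_u\neq x_v$ for all distinct $u,v$ of the same colour.
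Every variable has at most two possible values and every condition involves two variables.
Hence we can test for a solution with \textsc{$2$-Satisfiability}, using one clause for each forbidden pair of values.
We answer yes if and only if some system still has a solution.
\end{proof}

\section{Conclusions}\label{s-con}

Both sides of the dichotomy come from the condition $x_w\in\{x_u,x_v\}$ at a vertex of degree~$2$.
In a grid with three rows it expresses a not-all-equal clause.
For treewidth~$2$ the order of~$x_u$ and~$x_v$ is known in advance, and the condition splits into two implications.

The exponent in Theorem~\ref{t-k} grows with~$k$.
That theorem therefore does not settle the further question in~\cite{BDFJPV19} of whether the problem is fixed-parameter tractable in~$k$ for treewidth~$2$.

\end{document}
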